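\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Af}{\mathbb A}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\oo}{\mathfrak o}
\DeclareMathOperator{\Um}{Um}
\DeclareMathOperator{\ET}{ETrans}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dlog}{dlog}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Sharp bounds over graded subalgebras]{Sharp bounds for projective
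modules over graded subalgebras of Laurent polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $R$ be a commutative ring of valuative dimension $d$, not necessarily
Noetherian. Grade $R[X_1^{\pm1},\dots,X_m^{\pm1}]$ by a torsion-free quotient of
$\Z^m$ of rank $m-c$, and let $A$ be a graded $R$-subalgebra. For a projective
$A$-module $P$ of rank greater than $\max\{d,1\}+c$, we prove that elementary
transvections act transitively on the unimodular elements of $A\oplus P$,
relative to any homogeneous ideal. We also prove that unimodular elements of $P$
lift modulo homogeneous ideals and augmentation ideals. The bound is optimal for
every nontrivial grading, and valuative dimension cannot be replaced by Krull
dimension. In particular, three questions of Garg and Gupta have positive
answers for the $\Z^m$-grading and negative answers for the total degree grading
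whenever $m\ge2$.
\end{abstract}
\maketitle

\section{Introduction}

Over a Noetherian ring $R$ of dimension $d$, a projective module of rank greater
than $d$ has a unimodular element \cite{Serre} and is cancellative \cite{Bass}.
These bounds survive the adjunction of polynomial and Laurent variables, by work
of Suslin \cite{Su1}, Bhatwadekar, Lindel and Rao \cite{BLR}, Rao \cite{Rao} and
Lindel \cite{Li}. Gubeladze \cite{Gu3} extended Suslin's theorem on unimodular
rows to cancellative monoid rings, and Sarwar \cite{Sa} treated transvections of
projective modules over seminormal monoid rings. After work on Rees algebras and
related rings \cite{RS,Ba1}, Garg and Gupta obtained the following
\cite[Theorems 1.5--1.7]{GG}. The notation is recalled in \S2.

\begin{theorem}[Garg--Gupta]\label{GG}
Let $R$ be Noetherian of dimension $d$, let $A$ be a graded $R$-subalgebra of
$R[t,1/t]$ and let $P$ be a projective $A$-module of rank at least
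$\max\{d+1,2\}$. Then $\Um(A\oplus P,I)=e_1\ET(A\oplus P,I)$ for every
homogeneous ideal $I$. If $\det P$ is extended from $R$, then unimodular
elements lift along every $R$-algebra homomorphism $A\to R$.
\end{theorem}

They ask whether transitivity on rows, transitivity on $\Um(A\oplus P)$, and
splitting for trivial determinant hold with bounds independent of $m$, namely
those for $m=1$, over graded subalgebras of $R[X_1^{\pm1},\dots,X_m^{\pm1}]$
with $\deg X_i=1$ \cite[Questions 1.2--1.4]{GG}. The closest result for this
grading is due to Banerjee \cite{Ba2}. It concerns modules of rank $\dim A$ over
a positively graded Noetherian domain with $\dim A_0\ge1$, and gives splitting
if the determinant is trivial and cancellation if the Quillen ideal is nonzero.

One may also try to drop the Noetherian hypothesis. Heitmann \cite{He} did so
for the theorems of Serre and Bass. For polynomial and Laurent polynomial rings
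there are results of Yengui \cite{Ye}, Abedelfatah \cite{Ab}, Keshari \cite{Ke}
and Gupta \cite{Gup}.

We determine the bound for any number of variables, any nontrivial monomial
grading and an arbitrary base ring. Let $G$ be a free abelian group of finite
rank and let $\deg:\Z^m\to G$ be a homomorphism whose kernel has rank $c$. It
defines a $G$-grading of $R[X^{\pm1}]=R[X_1^{\pm1},\dots,X_m^{\pm1}]$. Thus
$c=0$ for the $\Z^m$-grading and $c=m-1$ for the total degree. We write
$\dim_vR$ for the valuative dimension, which equals $\dim R$ if $R$ is
Noetherian or a Pr\"ufer domain.

\begin{theorem}[Theorems \ref{rows}, \ref{trans}, \ref{lift}, \ref{aug}]
\label{main}
Let $R$ be any commutative ring with $\dim_vR=d$, let $A$ be a $G$-graded
$R$-subalgebra of $R[X^{\pm1}]$ and let $P$ be a projective $A$-module of rank
\[ r>\max\{d,1\}+c. \]
\begin{enumerate}
\item For every homogeneous ideal $I$ we have
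$\Um(A\oplus P,I)=e_1\ET(A\oplus P,I)$. In particular
$\Um_{r+1}(A,I)=e_1\E_{r+1}(A,I)$, and $P$ is cancellative.
\item The map $\Um(P)\to\Um(P/IP)$ is surjective if $I$ is a homogeneous ideal
or the kernel of an $R$-algebra homomorphism $A\to R$. In particular $P$ has a
unimodular element.
\end{enumerate}
\end{theorem}

For $c=0$ the bound is that of Theorem \ref{GG}, now in any number of variables,
with no Noetherian hypothesis and no condition on $\det P$. This case includes
multi-Rees algebras and the monoid algebras $R[M]$ with $M\subset\Z^m$. We
actually prove the theorem for arbitrary $G$-graded $R$-algebras, in terms of an
invariant $\delta(A/R)$ defined in \S2.

When $\max\{d,1\}+c=1$, a nontrivial line bundle over $\CC[t^2,t^3]$ shows that
the bound cannot be lowered. The other cases are covered by the next result.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item Suppose that $\deg\ne0$ and that $r=\max\{d,1\}+c\ge2$. Let
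$R=\CC[s_1,\dots,s_d]$. There is a finitely generated $G$-graded $R$-subalgebra
$A\subset R[X^{\pm1}]$ such that $\Um_{r+1}(A)\ne e_1\E_{r+1}(A)$ and some
projective $A$-module of rank $r$ with trivial determinant has no unimodular
element. For the total degree we can take $A\subset R[X_1,\dots,X_m]$.
\item For every $r\ge2$, both failures occur over a finitely generated graded
subalgebra of $R[t]$, for some local domain $R$ of Krull dimension one.
\end{enumerate}
\end{theorem}

Hence the three questions of \cite{GG}, as posed, have negative answers for
every $d\ge0$ and $m\ge2$. The correct bound for the total degree is
$r\ge\max\{d,1\}+m$. Part (2) shows that over non-Noetherian rings there is no
bound in terms of Krull dimension, even for $m=1$. Optimality here refers to
transitivity and splitting; we do not claim it for cancellation.

The paper is arranged as follows. Section 2 introduces $\delta(A/R)$ and reduces
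graded algebras to three models. Section 3 proves Theorem \ref{main}(1) by a
form of Quillen induction \cite{Qu}: inverting the monic polynomials in a
homogeneous element lowers the rank of $G$. This lets us discard the generators
of $A$ one at a time, in the spirit of Gubeladze's pyramidal descent
\cite{Gu1,Gu3}. Section 4 derives Theorem \ref{main}(2) from an approximation
theorem for rows. Its main ingredient is a monic inversion principle with no
dimension hypothesis (Lemma \ref{monicL}). Section 5 proves Theorem \ref{sharp}.

\section{Preliminaries}

Rings are commutative, and projective modules are finitely generated of constant
rank. We write $\Um(P)$ for the set of unimodular elements of $P$, and
$\Um(A\oplus P,I)$ for the set of those in $A\oplus P$ congruent to $e_1=(1,0)$
modulo $I$. The group $\ET(A\oplus P)$ is generated by the maps
$(a,p)\mapsto(a,p+aq)$ and $(a,p)\mapsto(a+\psi(p),p)$, where $q\in P$ and
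$\psi\in P^*$. Its subgroup $\ET(A\oplus P,I)$ is the normal closure of the
generators with $q\in IP$, $\psi\in IP^*$. For $P=A^{n-1}$ we get $\Um_n(A,I)$,
$\E_n(A)$ and $\E_n(A,I)$. The group generated by the elementary matrices
$e_{ij}(a)$ with $a\in I$ is $\E_n(I)$. We write $v\sim w$ if $v,w$ lie in one
orbit of $\E_n(A)$ or $\ET(A\oplus P)$. Elements of these groups lift along ring
surjections.

We use the following known results.

\begin{fact}[{Heitmann \cite{He}; see \cite[Theorem 2.4]{Gup}}]\label{heit}
If $\dim S^{-1}A<r$ and $(a,p)\in\Um_{r+1}(S^{-1}A)$, then
$p+az\in\Um_r(S^{-1}A)$ for some $z\in A^r$. In particular $(a,p)\sim e_1$ over
$S^{-1}A$.
\end{fact}

\begin{fact}\label{elem}
Let $n\ge3$.
\begin{enumerate}
\item $\E_n(A,I^2)\subset\E_n(I)$; cf.\ \cite[Lemma 2.7]{VS}.
\item Let $\theta(T)$ be a product of matrices $\gamma^{-1}e_{ij}(T)\gamma$ with
$\gamma\in\GL_n(A_h)$. For large $N$, $\theta(h^NT)$ is the image of some
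$\tau(T)\in\E_n(A[T])$ with $\tau(0)=I_n$ \cite[\S3]{Su1}.
\item Let $A=A_0\oplus A_+$ be nonnegatively graded and $v\in\Um_n(A,A_+)$. If
$v\sim e_1$ over $A_\m$ for every maximal ideal $\m$ of $A_0$, then $v\sim e_1$
\cite[Corollary 7.4]{Gu2}.
\end{enumerate}
\end{fact}

\begin{fact}\label{free}
\begin{enumerate}
\item Let $K$ be a field. Projective modules over
$K[X_1,\dots,X_k,Y_1^{\pm1},\dots,Y_l^{\pm1}]$ are free \cite{Su1,Sw1}. So are
those over $K[M]$ for a seminormal monoid $M\subset\Z^m$ \cite{Gu1}.
\item If $(a_1,\dots,a_r)$ is unimodular and $r\ge2$, then
$(a_1^{(r-1)!},a_2,\dots,a_r)$ is the first row of a matrix in $\SL_r$
\cite{Su2}.
\end{enumerate}
\end{fact}

\begin{lemma}\label{nil}
If $P$ has positive rank and $b$ is nilpotent, then $(1+b,p)\sim(1,0)$ for all
$p\in P$.
\end{lemma}
\begin{proof}
For a unit $a$ we have $(a,p)\sim(a,0)\sim(a,-abq)\sim(a(1-b\psi(q)),0)$. Choose
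$\psi_i,q_i$ with $\sum\psi_i(q_i)=1$. Applying these moves for each $i$
replaces $1+b$ by an element of $1+b^2A$. Now iterate.
\end{proof}

For an element $x$ of a $B$-algebra, let $\Sigma_B(x)$ be the multiplicative set
of all $h(x)$ with $h\in B[X]$ monic.

\begin{lemma}\label{comax}
Let $A=B[x]$ and $g\in B$. If an ideal $J$ of $A$ meets $\Sigma_B(x)$ and
$J+gA=A$, then $J$ meets $1+gB$.
\end{lemma}
\begin{proof}
The element $g$ is a unit in $A/J$, which is integral over $B/(J\cap B)$. So it
is a unit in $B/(J\cap B)$.
\end{proof}

For a field $L$ which is an $R$-algebra, let $\rho(L/R)$ be the supremum of the
dimensions of the valuation rings of $L$ containing the image of $R$. Then
$\dim_vR=\sup_\p\rho(\kappa(\p)/R)$, where $\kappa$ denotes the residue field.
We use three standard facts on extension and composition of valuations; cf.\
\cite[\S\S19, 20, 30]{Gi}.
\begin{itemize}
\item[(V1)] $\rho(L/R)=\dim_v(R/\p)+\trdeg_{\kappa(\p)}L$, where
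$\p=\ker(R\to L)$.
\item[(V2)] If $V$ is a valuation ring of $L$ containing the image of $R$, then
$\rho(L/R)\ge\dim V+\rho(\kappa(V)/R)$. The last term is positive unless
$\kappa(V)$ is integral over $R$.
\item[(V3)] A finite chain of primes in a domain is the contraction of a chain
in some valuation ring of its fraction field.
\end{itemize}

{\bf From now on $R$ is an arbitrary ring and $G$ is a free abelian group of
finite rank. In a $G$-graded $R$-algebra, $R$ acts in degree zero.}

Let $\fP$ be a homogeneous prime of such an algebra $A$, lying over
$\p\subset R$. Inverting the nonzero homogeneous elements of $A/\fP$ gives a
Laurent polynomial ring $H(\fP)=K_\fP[G_\fP]$. Here $K_\fP$ is the field of
elements of degree zero and $G_\fP$ is a subgroup of $G$.

\begin{definition}
We put $\delta(\fP)=\max\{1,\dim_vR/\p\}+\trdeg_{\kappa(\p)}K_\fP$, and
$\delta(A/R)=\sup_\fP\delta(\fP)$, the supremum being over homogeneous primes.
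For $A=0$ we put $\delta(A/R)=1$.
\end{definition}

\begin{lemma}\label{delta}
Let $A$ be a $G$-graded $R$-algebra and $\delta=\delta(A/R)$.
\begin{enumerate}
\item The supremum $\delta$ can be taken over the minimal primes. It does not
increase on passing to a graded quotient, to a graded subalgebra, to
$A\times A$, or to $A[Y]$ with its $G\times\Z$-grading.
\item Let $x\in A$ be homogeneous of nonzero degree and let
$R'=\Sigma_R(X)^{-1}R[X]$. Then $A'=\Sigma_R(x)^{-1}A$ is an $R'$-algebra graded
by $G/(G\cap\Q\deg x)$, and $\delta(A'/R')\le\delta$.
\item If $G=0$, then $\dim A\le\delta$. If $G=\Z$, then
$A\otimes_R\kappa(\p)$ and $A_{s(1+sR)}$ have dimension at most $\delta$ for all
primes $\p$ of $R$ and all $s\in R$. Also
$\dim_vR_{s(1+sR)}\le\dim_vR-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Minimal primes are homogeneous because $G$ is torsion-free. Let
$\fP\subset\fQ$ be homogeneous primes with $\delta(\fP)$ finite. The degree zero
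fractions of $A/\fP$ with homogeneous denominator outside $\fQ$ form a local
subring of $K_\fP$ with residue field $K_\fQ$. Let $V$ be a valuation ring of
$K_\fP$ dominating it. By (V1) and (V2),
$\rho(K_\fP/R)\ge\dim V+\rho(K_\fQ/R)$. If $\fP$ and $\fQ$ lie over the same
prime of $R$, this gives $\delta(\fQ)\le\delta(\fP)$. Otherwise $\dim V\ge1$,
and
\[\delta(\fQ)\le\rho(K_\fQ/R)+1\le\rho(K_\fP/R)\le\delta(\fP).\]
This proves the first assertion. The others follow, since minimal primes of a
subring are contracted from minimal primes, and those of $A[Y]$ are extended
from $A$.

(2) A minimal prime of $A'$ comes from a minimal prime $\fP\not\ni x$ of $A$.
Since $\deg x\ne0$, it lies over $\p R'$. We have
$\trdeg_{\kappa(\p)}K_\fP=\trdeg_{\kappa(\p)}\kappa(\fP)-\rank G_\fP$, and both
terms on the right drop by one on passing to $A'$ over $R'$. If a valuation ring
$V$ of $\kappa(\p)(X)$ contains $R'/\p R'$, then the residue of $X$ is not
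integral over $R$. So $\dim V\le\dim_vR/\p$ by (V1) and (V2). Thus
$\dim_vR'/\p R'\le\dim_vR/\p$.

(3) The case $G=0$ follows from (V1) and (V3). For $G=\Z$, the bound for the
fibres follows from $\trdeg_{\kappa(\p)}\kappa(\fP)\le\delta(\fP)$, applied to
their minimal primes. If a valuation ring $V$ of a field $L$ contains the image
of $R_{s(1+sR)}$, then the residue of $1/s$ is not integral over $R$. So
$\dim V\le\rho(L/R)-1$. This proves the last assertion. By (V3) it also proves
the bound for $A_{s(1+sR)}$, because $\rho(\kappa(\fP)/R)\le\delta+1$ for every
minimal prime $\fP$.
\end{proof}

The minimal primes of $R[X^{\pm1}]$ are extended from $R$. So by (1), the
algebras in Theorem \ref{main} satisfy
\begin{equation}\label{bound}
\delta(A/R)\le\max\{d,1\}+c.
\end{equation}

The next lemma replaces Noetherian induction. Call a property of $A$-algebras
\emph{finitary} if it is preserved by homomorphisms and holds at some stage of
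any filtered colimit for which it holds.

\begin{lemma}\label{strat}
Suppose that a finitary property holds for every $H(\fP)$. Then there are
homogeneous $s_1,\dots,s_l\in A$ with $s_l=1$ such that it holds for each
$(A/J_i)_{s_i}$, where $J_i=(s_1,\dots,s_{i-1})$.
\end{lemma}
\begin{proof}
For each $\fP$ the property holds for some $(A/J)_t$, where $t\notin\fP$ is
homogeneous and $J$ is generated by finitely many homogeneous elements of $\fP$.
The homogeneous primes form a closed, hence compact, set in the constructible
topology. So finitely many of the sets $V(J)\cap D(t)$ cover them. Let
$a_1,\dots,a_k$ be all the elements $t$ and generators of ideals $J$ that occur.
List the products $\prod_{j\in T}a_j$, $T\subset\{1,\dots,k\}$, in order of
decreasing $|T|$ as $s_1,\dots,s_l$. In $(A/J_i)_{s_i}$ each $a_j$ is zero or a
unit. If this ring is nonzero, it has a homogeneous prime, which lies in some
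$V(J)\cap D(t)$ of the cover. The ring is then an algebra over $(A/J)_t$.
\end{proof}

We also apply this lemma to $R$ with the trivial grading, where
$H(\p)=\kappa(\p)$. The notation $J_i$ is kept throughout; note that $J_1=0$ and
$J_{l+1}=(1)$.

Call a pair $(A,f)$ \emph{prepared} if $f$ is homogeneous and not nilpotent, and
$A$ is generated over $R$ by finitely many homogeneous elements, each of which
is zero or a unit in $A_f$.

\begin{lemma}\label{model}
Let $(A,f)$ be prepared. After multiplying $f$ by a homogeneous element which is
a unit in $A_f$, we can find an $R$-algebra $B$ graded by a subgroup
$G_1\subset G$, a graded map $B\to A$ and a homogeneous preimage of $f$, again
called $f$, with the following properties. We have $B_f\cong A_f$ and
$\delta(B/R)\le\delta(A/R)$. The algebra $A$ is generated over the image of $B$
by finitely many homogeneous elements of nonzero degree. Finally, one of these
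cases occurs:
\begin{itemize}
\item[(I)] $G_1=0$;
\item[(II)] $G_1=\Z$, $B$ is nonnegatively graded and $\deg f>0$;
\item[(III)] $G_1=G'\times\Z$, $B=C[Y]$ for a $G'$-graded algebra $C$, and
$f=gY$ with $g\in C$ homogeneous.
\end{itemize}
\end{lemma}
\begin{proof}
Let $G_1$ be the group of degrees of homogeneous units of $A_f$. The ring $A_f$
vanishes in all other degrees. If $G_1=0$, take $B=A_0$. If $G_1\cong\Z$ and
$\deg f\ne0$, choose the sign so that $\deg f>0$, and let $B$ be the sum of the
$A_\gamma$ with $0\le\gamma\in G_1$. Otherwise $G_1=G'\oplus\Z\gamma$ with
$\gamma\neq0$ and $\deg f\in G'$. Let $C=\bigoplus_{\gamma'\in G'}A_{\gamma'}$.
Choose a homogeneous $y\in A$ of degree in $\gamma+G'$ which is a unit in $A_f$.
Then $Y\mapsto y$ gives $C_f[Y^{\pm1}]\cong A_f$. Put $g=f$ and replace $f$ by
$fy$. In all cases the image of $B$ contains $A_0$, and Lemma \ref{delta}(1)
bounds $\delta(B/R)$.
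\end{proof}

\section{Elementary action on unimodular rows and elements}

We first show how triviality after inverting monic polynomials produces a monic
entry, while a congruence on another entry is kept.

\begin{lemma}\label{monicT}
Let $A=B[x]$, $\Sigma=\Sigma_B(x)$ and $n\ge3$. Let $J$ be an ideal of $A$ and
let $v\in\Um_n(A,J)$ have image in $e_1\E_n(J\Sigma^{-1}A)$. Then $v\sim w$ with
$w_1\equiv1\pmod J$ and $w_2\in\Sigma$.
\end{lemma}
\begin{proof}
Choose $h\in\Sigma$, given by a polynomial of positive degree, such that
$v=e_1\epsilon$ with $\epsilon\in\E_n(JA_h)$. There is a sequence of matrices
from $\epsilon$ to $I_n$, all in $\E_n(JA_h)$, in which consecutive terms differ
in only one row. So consecutive terms share their second or their third row.
Hence there are rows $u_0=v,u_1,\dots,u_k=e_2$, with $k\ge1$, such that for each
$i$
\[u_{i-1}=e_a\gamma,\qquad u_i=e_b\gamma,\qquad a\ne b,\quad b\in\{2,3\},\]
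for some matrix $\gamma$ of the sequence. Put
$\theta_i(T)=\gamma^{-1}e_{ab}(T)\gamma=I_n+TN_i$. Then $u_{i-1}N_i=u_i$, and
the first column of $N_i$ is zero modulo $J$. Let
$\theta=\theta_1\cdots\theta_k$. The row $v\theta(T)$ equals $T^ke_2$ plus terms
of lower degree, and its first entry is $1$ modulo $J$.

Take $N$ and $\tau$ as in Fact \ref{elem}(2). Multiplying $T$ by a further power
of $h$, we may assume that, already over $A[T]$, the first entry of $v\tau(T)$
is $1$ modulo $J$ and the second is $h^{Nk}T^k+\sum_{i<k}a_iT^i$. For large $M$
the row $w=v\tau(h^M)$ is as required.
\end{proof}

The following reduction to the absolute case is standard; cf.\ \cite[\S3]{Gup}.

\begin{lemma}\label{double}
Let $D=\{(a,b)\in A\times A: a-b\in I\}$ and $P_D=P\otimes_AD$. If
$\ET(D\oplus P_D)$ is transitive on $\Um(D\oplus P_D)$, then
$\Um(A\oplus P,I)=e_1\ET(A\oplus P,I)$.
\end{lemma}
\begin{proof}
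For $v\in\Um(A\oplus P,I)$ the pair $(e_1,v)$ is unimodular over $D$, as
$A\times A$ is integral over $D$. So there are words $\epsilon_1,\epsilon_2$ in
elementary transvections, with corresponding parameters congruent modulo $I$,
such that $\epsilon_1(e_1)=e_1$ and $\epsilon_2(e_1)=v$. Then
$\epsilon_2\circ\epsilon_1^{-1}$ lies in $\ET(A\oplus P,I)$ and sends $e_1$ to
$v$.
\end{proof}

\begin{theorem}\label{rows}
Let $A$ be a $G$-graded $R$-algebra, $I$ a homogeneous ideal and
$n\ge\delta(A/R)+2$. Then $\Um_n(A,I)=e_1\E_n(A,I)$.
\end{theorem}
\begin{proof}
Note that $n\ge3$. We use induction on $\rank G$, for all $R$ at once. By Lemmas
\ref{double} and \ref{delta}(1) we may assume that $I=A$, and then that $A$ has
finitely many homogeneous generators. Apply Lemma \ref{strat} to the property
that each generator is zero or a unit. We prove $v\sim e_1$ modulo $J_i$ by
descending induction on $i$. The step is trivial if $s_i$ is nilpotent modulo
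$J_i$. So it suffices to prove the following.

\emph{If $(A,f)$ is prepared and some entry of $v\in\Um_n(A)$ is a unit modulo
$f$, then $v\sim e_1$.}

Such a row is equivalent to one congruent to $e_1$ modulo any given power of
$f$. Take $B\to A$ as in Lemma \ref{model}; the change of $f$ there does not
alter $V(f)$. We first descend to the image of $B$, one generator at a time.

Suppose then that $A=A'[x]$, where $A'$ is a graded subalgebra containing $f$,
$A'_f=A_f$, and $x$ is homogeneous of nonzero degree. Assume
$v\equiv e_1\pmod{f^2}$. By Lemma \ref{delta}(2), the induction hypothesis and
Fact \ref{elem}(1), we have $v\in e_1\E_n(f\Sigma_R(x)^{-1}A)$. By Lemma
\ref{monicT} we may replace $v$ by a row with $v_1\equiv1\pmod f$ and
$v_2\in\Sigma_{A'}(x)$. By Lemma \ref{comax}, the ideal $(v_1,v_2)$ contains
some $j\in1+fA'$. We now argue as in \cite[Lemma 3.3]{GG}. Every element of $A$
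is multiplied into $A'$ by a power of $f$. So for large $k$,
\[j'=j+(1-j)^kv_3\in1+fA',\qquad j'\equiv v_3\pmod{(v_1,v_2)}.\]
Replace $v_3$ by $j'$. Then replace each other entry $v_i$ by
$(1-j')^kv_i\in A'$, with $k$ large. These are elementary operations. The new
row is unimodular over $A'$, because it is so over $A'_f$ and its third entry is
$1$ modulo $fA'$. This completes the descent.

A row over the image of $B$ congruent to $e_1$ modulo $f$ lifts to such a row
over $B$. The lift is unimodular since $B_f=A_f$. So we may assume
$v\in\Um_n(B,fB)$.

{\bf Case (I).} Here $\dim B\le n-2$, and Fact \ref{heit} applies.

{\bf Case (II).} We use Plumstead's device \cite{Pl}. By Fact \ref{elem}(3) it
suffices to work over $B_\p$ for a prime $\p$ of $R$. Write $v=(a,p)$. By Lemma
\ref{delta}(3) and Fact \ref{heit} we may assume that $p$ is unimodular modulo
$\p$, hence modulo $(t_1,\dots,t_k)$ for some $t_i\in\p$. The ring $B_\p[1/t_k]$
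is a localization of $B_{t_k(1+t_kR)}$, so it has dimension at most $n-2$. By
Fact \ref{heit}, some $p+t_kaz$ with $z\in B_\p^{n-1}$ is unimodular over it.
This row is unimodular modulo $(t_1,\dots,t_{k-1})$. After $k$ such steps $p$ is
unimodular, and so $v\sim e_1$.

{\bf Case (III).} By induction, $v\sim e_1$ over $\Sigma_R(Y)^{-1}B$. Lemma
\ref{monicT} with $J=B$ gives $v\sim w$ with $w_2$ monic in $Y$. For each
maximal ideal $\m$ of $C$, the ring $C_\m[Y]/(w_2)$ is semilocal. The other
entries of $w$ can therefore be reduced to $(1,0,\dots,0)$ modulo $w_2$, so
$v\sim e_1$ over $C_\m[Y]$. Fact \ref{elem}(3), for the grading by powers of
$Y$, finishes the proof.
\end{proof}

We pass to projective modules by Lindel's method \cite{Li}, as in
\cite[\S4]{GG}.

\begin{theorem}\label{trans}
Let $A$ be a $G$-graded $R$-algebra, $I$ a homogeneous ideal and $P$ a
projective $A$-module of rank $r>\delta(A/R)$. Then
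$\Um(A\oplus P,I)=e_1\ET(A\oplus P,I)$. Consequently $P$ is cancellative.
\end{theorem}
\begin{proof}
Again we may assume $I=A$. By Fact \ref{free}(1), Lemma \ref{strat} applies to
the property that $P$ becomes free. So it suffices to show that a unimodular
$(a,p)$ is equivalent to $(1,0)$ if it is congruent to $(1,0)$ modulo an element
$s$ such that $s$ is homogeneous and $P_s$ is free.

For some power $f$ of $s$ there are maps $\iota:A^r\to P$ and $\pi:P\to A^r$
whose two composites are multiplication by $f$. By Lemma \ref{nil} we may assume
$(a,p)\equiv(1,0)\pmod{f^3}$. Then $p=\iota(b)$ with
$(a,b)\in\Um_{r+1}(A,f^2A)$. By Theorem \ref{rows} and Fact \ref{elem}(1),
$(a,b)\in e_1\E_{r+1}(fA)$. Since $e_{ij}(fz)=[e_{i1}(fz),e_{1j}(1)]$, the row
$(a,b)$ is carried to $e_1$ by matrices of the forms $e_{1j}(z)$ and
$e_{i1}(fz)$. Under $(a,b)\mapsto(a,\iota(b))$ these correspond to the
elementary transvections given by $z\iota(e_{j-1})\in P$ and
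$z\pi_{i-1}\in P^*$. Thus $(a,p)\sim(1,0)$. Cancellation follows on applying the
result to the modules $P\oplus A^k$.
\end{proof}

\section{Lifting of unimodular elements}

Let $f$ be an element of a ring $A$. For $N\in\Z$ we write $f^NA$ also for the
submodule of $A_f$ generated by $f^N$. For $p\in A_f^r$, let $\oo(p)\subset A$
be the preimage of the ideal generated by the entries of $p$.

\begin{definition}
A row $p\in A_f^r$ is \emph{admissible} for $(A,f)$ if $\oo(p)+fA=A$. It is
\emph{approximable} for $(A,f)$ if $p+f^NA^r$ meets $\Um_r(A_f)$ for every $N$.
\end{definition}

Both notions are preserved by ring homomorphisms and depend only on the image of
$A$ in $A_f$. A row $p$ is admissible exactly when $p\chi^t\in1+fA$ for some
$\chi\in A_f^r$. In that case all rows in $p+f^NA^r$ are admissible for large
$N$. We also note that
\begin{equation}\label{test}
z\in A_f,\quad (1-fa)z\in f^NA\ \text{ for some }a\in A
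\quad\Longrightarrow\quad z\in f^NA,
\end{equation}
because $z-(fa)^kz\in f^NA$ for all $k$. So such congruences can be tested after
inverting $1+fA$.

\begin{lemma}\label{loop}
Let $r\ge2$ and $k=(r-1)!$. Let $U=\Z[a,b]/(ab^t-1)$, where $a,b$ are rows of
$r$ variables. There are $F_1,\dots,F_k\in U^r$ such that
$\mu^ka+\mu^{k-1}F_1+\dots+F_k$ is unimodular over the polynomial ring $U[\mu]$.
\end{lemma}
\begin{proof}
Over $U'=U[\mu]/(\mu^k-a_1)$ the row $a=(\mu^k,a_2,\dots,a_r)$ is completable,
by Fact \ref{free}(2). So the module $\{z\in U'^r:zb^t=0\}\cong U'^r/U'a$ is
free, and contains a unimodular row. Represent this row by
$z(\mu)\in U[\mu]^r$ of degree less than $k$; then $z(\mu)b^t=0$. The row
$(\mu^k-a_1)a+z(\mu)$ has product $\mu^k-a_1$ with $b^t$, and it is unimodular
modulo $\mu^k-a_1$. Hence it is unimodular.
\end{proof}

\begin{lemma}[Monic inversion]\label{monicL}
Let $A=B[x]$, $E=\Sigma_B(x)^{-1}A$, $g\in B$, $f\in gA$ and $r\ge2$. Suppose
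that $p\in A_f^r$ is admissible for $(A,f)$ and approximable for $(E,f)$. Then
for every $N$ there is $p'\in p+f^NA^r$ such that $\oo(p')$ meets $1+gB$.
\end{lemma}
\begin{proof}
Take $N\geq0$ so large that all rows in $p+f^NA^r$ are admissible. By Lemma
\ref{comax} it suffices to find one which is unimodular over $E_f$.

Let $E_-$ be the set of fractions $u(x)/h(x)$, where $u,h\in B[X]$, $h$ is monic
and $\deg u<\deg h$. It is closed under sums and products, $E=A+E_-$, and
$1+E_-$ consists of units. For each $z\in E$ we have $x^{-K}z\in E_-$ when $K$
is large.

Lift the $F_i$ of Lemma \ref{loop} to rows over $\Z[a,b]$, and put
$F(a,b,\lambda)=a+\sum_{i=1}^k\lambda^iF_i(a,b)$. By that lemma there is
$\Psi\in\Z[a,b,\mu]^r$ such that, in any ring,
\begin{equation}\label{dual}
F(a,b,\lambda)\cdot\lambda^{-k}\Psi(a,b,\lambda^{-1})^t=1
\quad\text{if $ab^t=1$ and $\lambda$ is a unit.}
\end{equation}
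Let $D$ bound the total degrees of $\Psi$ and the $F_i$. Choose $\chi$ with
$p\chi^t\in1+fA$, and $\beta\ge0$ with $p,\chi\in f^{-\beta}A^r$. Put
\[M=N+D\beta,\qquad L=M(k+D)+2D\beta.\]

We first construct two nearby pairs of rows. Multiplying $\chi$ by a truncated
geometric series gives $\psi_0\in f^{-\beta}A^r$ with
$p\psi_0^t\in1+f^{L+2\beta+1}A$. Choose $q\in\Um_r(E_f)$ in
$p+f^{L+2\beta+1}E^r$, and $\chi_1\in E_f^r$ with $q\chi_1^t=1$. Then
$q\psi_0^t=1-\eta$ with $\eta\in f^{L+\beta+1}E$. For large $l$, the row
\[\psi=(1+\eta+\dots+\eta^{l-1})\psi_0+\eta^l\chi_1\]
satisfies $q\psi^t=1$ and $\psi-\psi_0\in f^LE^r$. In particular
$q,\psi\in f^{-\beta}E^r$.

Now put $\lambda=f^Mx^K$. By the choice of $L$,
\[f^{L-D\beta}\lambda^{-k}\Psi(q,\psi,\lambda^{-1})
=\sum_{i=0}^Dx^{-K(k+i)}z_i,\]
where the $z_i\in E^r$ do not depend on $K$. Fix $K$ so large that the right
side lies in $E_-^r$. The difference $F(q,\psi,\lambda)-F(p,\psi_0,\lambda)$
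lies in $f^{L-D\beta}E^r$. Write it as $f^{L-D\beta}(u+u_-)$ with $u\in A^r$ and
$u_-\in E_-^r$, and set
\[p'=F(p,\psi_0,\lambda)+f^{L-D\beta}u.\]
By the choice of $M$ and $L$ we have $p'\in p+f^NA^r$. Over $E_f$ we have
$p'=F(q,\psi,\lambda)-f^{L-D\beta}u_-$. By \eqref{dual}, the product of $p'$
with $\lambda^{-k}\Psi(q,\psi,\lambda^{-1})^t$ lies in the image of $1+E_-$. So
it is a unit.
\end{proof}

The next lemma uses a substitution of the kind introduced by Lindel \cite{Li}.

\begin{lemma}\label{scale}
Let $B$ be nonnegatively graded, $g\in B_0$, $y$ homogeneous of positive degree,
$f=gy$ and $r\ge2$. Suppose that $p\in B_f^r$ satisfies the following.
\begin{itemize}
\item[(a)] $p\alpha\in e_1+yB_g^r$ for some $\alpha\in\GL_r(B_f)$.
\item[(b)] For every $N$ there is $p'\in p+f^NB^r$ such that $\oo(p')$ meets
$1+gB_0$.
\end{itemize}
Then $p$ is approximable for $(B,f)$.
\end{lemma}
\begin{proof}
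Take $N$ so large that (a) holds for all rows in $p+f^NB^r$. Choose $p'$ as in
(b), and $j\in\oo(p')\cap(1+gB_0)$. Choose $L\ge1$ such that $f^{L-N}\alpha^{-1}$
has entries in the image of $B$. Represent $p'\alpha$ by a row over $B_g$
congruent to $e_1$ modulo $y$. Its first entry is a unit modulo $y^L$. So some
$\epsilon\in\E_r(B_g)$ carries it to a row $u=e_1+y^La$ with $a\in B_g^r$. This
row is unimodular over $B_{gj}$, being so modulo $y$ and after inverting $y$.

Put $t=1-(1-j)^M$, so that $t\in jB_0$ and $t\equiv1\pmod{g^M}$. Let $\theta$ be
the $B_0$-algebra endomorphism of $B$ which multiplies $B_i$ by $t^i$. The row
$\theta(u)$ is unimodular over $B_{gj}$ and is $e_1$ modulo $j$. So it is
unimodular over $B_g$. Moreover $\theta(u)-u\in y^Lg^{M-\beta}B^r$ with $\beta$
independent of $M$. For large $M$, the unimodular row
$\theta(u)\epsilon^{-1}\alpha^{-1}$ therefore lies in $p'+f^NB^r=p+f^NB^r$.
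\end{proof}

\begin{lemma}\label{dev}
Let $p$ be admissible for $(A,f)$, and let $s_1,\dots,s_l\in A$ with $s_l=1$.
Suppose there is $N_0$ such that, for each $i$, every row in $p+f^{N_0}A^r$
which is admissible for $(A/J_i,fs_i)$ is approximable for that pair. Then $p$
is approximable for $(A,f)$.
\end{lemma}
\begin{proof}
Fix a large $N$. By descending induction we find $p_i\in p+f^NA^r$ which is
unimodular over $(A/J_i)_f$, starting from $p_{l+1}=p$. A prime containing
$\oo(p_{i+1})+J_i$ does not contain $f$, and hence does not contain $s_i$. So
$p_{i+1}$ is admissible for $(A/J_i,fs_i)$. Thus some
$p_i\in p_{i+1}+(fs_i)^NA^r$ is unimodular over $(A/J_i)_{fs_i}$. It is also
unimodular over $(A/J_{i+1})_f$, and therefore over $(A/J_i)_f$.
\end{proof}

\begin{proposition}\label{approx}
Let $A$ be a $G$-graded $R$-algebra, $f$ a homogeneous element and
$r>\delta(A/R)$. Then every admissible $p\in A_f^r$ is approximable.
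\end{proposition}
\begin{proof}
We use induction on $\rank G$, for all $R$ at once. We may assume that $A$ is
finitely generated and, by Lemmas \ref{strat} and \ref{dev}, that $(A,f)$ is
prepared. Take $B\to A$ as in Lemma \ref{model}. The change of $f$ there affects
neither admissibility nor approximability.

Suppose that $A=A'[x]$ as in the proof of Theorem \ref{rows}. By Lemma
\ref{delta}(2) and induction, $p$ is approximable over $\Sigma_R(x)^{-1}A$. By
Lemma \ref{monicL} with $g=f$, each set $p+f^NA^r$ contains a row admissible for
$(A',f)$. So the assertion for $A'$ implies that for $A$. It remains to treat
$(B,f)$.

{\bf Case (I).} Here $\dim B_f<r$. Apply Fact \ref{heit} to $(f^N,p)$.

{\bf Case (II).} Consider the following finitary property of an $R$-algebra
$\Lambda$: we have $p\alpha\in e_1+f(B\otimes\Lambda)^r$ for some
$\alpha\in\GL_r((B\otimes\Lambda)_f)$. We claim that it holds for each
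$\kappa(\p)$. The ring $B'=B\otimes\kappa(\p)$ has dimension at most $r-1$, and
none of its maximal ideals survives in $B'_{f(1+fB')}$. So the latter ring has
dimension at most $r-2$. Over it $p$ is unimodular, hence $p\epsilon=e_1$ for a
product $\epsilon$ of elementary matrices. Replace their parameters by elements
of $B'_f$ congruent to them modulo $f^NB'_{1+fB'}$, with $N$ large. By
\eqref{test}, the resulting matrix $\alpha$ proves the claim.

Take $s_1,\dots,s_l\in R$ from Lemma \ref{strat}. For large $N_0$, each
$p_1\in p+f^{N_0}B^r$ satisfies condition (a) of Lemma \ref{scale} over
$B/J_iB$, with $y=f$ and $g=s_i$. Condition (b) follows from Fact \ref{heit},
applied to $((fs_i)^N,p_1)$ over $(B/J_iB)_{fs_i(1+s_iR)}$. This ring has
dimension less than $r$ by Lemma \ref{delta}(3). Lemmas \ref{scale} and
\ref{dev} finish this case.

{\bf Case (III).} Consider the following finitary property of a $C$-algebra
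$\Lambda$: we have $p\alpha\in e_1+Y\Lambda_g[Y]^r$ for some
$\alpha\in\GL_r(\Lambda_g[Y^{\pm1}])$. We claim that it holds for $H=H(\fP)$,
for each homogeneous prime $\fP$ of $C$. We may assume $g\notin\fP$. The ring
$H[Y]$ is a $G_\fP$-graded $K_\fP[Y]$-algebra with $\delta=1$, and
$\rank G_\fP<\rank G$. By induction, $p$ is approximable for $(H[Y],Y)$.

Let $O=H[Y]_{1+YH[Y]}$ and choose $\chi\in O_Y^r$ with $p\chi^t=1$. Take
$q\in\Um_r(H[Y^{\pm1}])$ in $p+Y^NH[Y]^r$ with $N$ large. Then
$I_r+\chi^t(q-p)$ lies in $\GL_r(O)$ and carries $p$ to $q$. By Fact
\ref{free}(1), $q$ is completable. So $p=e_1\beta$ with $\beta\in\GL_r(O_Y)$.
The projective $H[Y]$-module obtained by patching free modules along $\beta$ is
free, again by Fact \ref{free}(1). Thus $\beta=\beta_1\beta_2$ with
$\beta_1\in\GL_r(O)$ and $\beta_2\in\GL_r(H[Y^{\pm1}])$, and we can arrange
$\beta_1(0)=I_r$. By \eqref{test}, $\alpha=\beta_2^{-1}$ proves the claim.

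Take $s_1,\dots,s_l\in C$ from Lemma \ref{strat}. For large $N_0$, each
$p_1\in p+f^{N_0}B^r$ satisfies condition (a) of Lemma \ref{scale} over
$(C/J_i)[Y]$, graded by powers of $Y$, with $gs_i$ in place of $g$ and $y=Y$.
Suppose that $p_1$ is admissible for $((C/J_i)[Y],fs_i)$. By Lemma
\ref{delta}(2) and induction, it is approximable after inverting $\Sigma_R(Y)$.
So Lemma \ref{monicL} gives condition (b). We conclude by Lemmas \ref{scale} and
\ref{dev}.
\end{proof}

\begin{theorem}\label{lift}
Let $A$ be a $G$-graded $R$-algebra, $I$ a homogeneous ideal and $P$ a
projective $A$-module of rank $r>\delta(A/R)$. Then $\Um(P)\to\Um(P/IP)$ is
surjective. In particular, taking $I=A$, the module $P$ has a unimodular
element.
\end{theorem}
\begin{proof}
Let $p\in P$ be unimodular modulo $I$. We may assume $I=(b_1,\dots,b_k)$ with
the $b_j$ homogeneous. Take $s_1,\dots,s_l$ from Lemma \ref{strat} for the
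property that $P$ becomes free. List the products $b_js_i$ in lexicographic
order of $(j,i)$ as $f_1,f_2,\dots$. They generate $I$, and $P$ becomes free
over each $(A/(f_1,\dots,f_{\nu-1}))_{f_\nu}$. By descending induction on $\nu$
we may thus assume that $I=fA$ and $P_f=A_f^r$. The image of $p$ in $A_f^r$ is
admissible, and $f^NA^r$ lies in the image of $fP$ for large $N$. By Proposition
\ref{approx}, some element of $p+fP$ is unimodular over $A_f$. It is also
unimodular modulo $f$, hence unimodular.
\end{proof}

The kernel of an augmentation need not be homogeneous, so it needs a further
argument. Let $\approx$ be the equivalence relation on $\Um(P)$ generated by the
pairs $u,u'$ for which some $\psi\in P^*$ has $\psi(u)=\psi(u')=1$. It is
preserved by base change and by automorphisms. Part (3) below is in the spirit
of \cite[\S14]{Sw2}.

\begin{lemma}\label{sub}
Let $P$ be a projective $A$-module of rank at least two.
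\begin{enumerate}
\item If $u\in\Um(P)$ and $\bar u\approx w$ in $\Um(P/JP)$, then $w$ lifts to
some $u'\approx u$.
\item If $u,u'\in\Um(P)$ are congruent modulo the nilradical, then
$u\approx u'$.
\item Let $A\subset A'=A[b]$ with $b^2,b^3\in A$. For each
$u\in\Um(P\otimes A')$ there is $u'\in\Um(P)$ with $u\approx u'$ over $A'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume $\bar\psi(\bar u)=\bar\psi(w)=1$. Lift $\bar\psi$ to $\psi$
with $\psi(u)=1$, and lift $w-\bar u$ to $\ker\psi$.

(2) Write $P=Au\oplus Q$. Each elementary transvection $\tau$ satisfies
$\tau(u)\approx u$. Hence so does every product of them, and Lemma \ref{nil}
applies.

(3) We have $A'=A+Ab$ and $b^2A'\subset A$. Choose $u_0\in P$ congruent to $u$
modulo $b$. By (2) and (1), $u\approx u'$ for some $u'$ congruent to $u_0$
modulo $b^2A'$. Then $u'\in P$, and it is unimodular over $A$ since $A'$ is
integral over $A$.
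\end{proof}

\begin{theorem}\label{aug}
Theorem \ref{lift} also holds when $I$ is the kernel of an $R$-algebra
homomorphism $\phi:A\to R$.
\end{theorem}
\begin{proof}
Let $\bar p\in\Um(P/IP)$. By Lemma \ref{sub}(1), $\bar p$ lifts as soon as
$\phi(p)\approx\bar p$ for some $p\in\Um(P)$.

For an $R$-algebra $\Lambda$, let $A(\Lambda)\subset\Lambda[G]$ be the
$\Lambda$-span of the elements $\phi(a)X^{\deg a}$, with $a\in A$ homogeneous.
It is an $A$-algebra, and $\phi$ induces evaluation at $X=1$. The kernel of
$A\to A(\kappa(\p))$ is a homogeneous prime over $\p$, so $\dim_vR<r$. For a
field $K$, the ring $A(K)$ is a monoid algebra. By Fact \ref{free}(1), $P$
becomes free after we successively adjoin to $A(K)$ finitely many monomials,
each with square and cube in the preceding ring. This is a finitary property of
$\Lambda$. Take $s_1,\dots,s_l\in R$ from Lemma \ref{strat}. Each $A(R/J_i)$ is
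a graded quotient of $A$. By Theorem \ref{lift} it suffices to lift $\bar p$
over $A(R/J_i)$, by descending induction on $i$.

Rename $R/J_i$, $A(R/J_i)$ and $s_i$ as $R$, $A$ and $s$. The induction
hypothesis and Theorem \ref{lift} give $p\in\Um(P)$ with
$\phi(p)\equiv\bar p\pmod s$. By Lemma \ref{sub}(3), we may enlarge $A$ inside
$R[G]$ by adjoining the above monomials multiplied by high powers of $s$. So
assume $P_s=A_s^r$. Choose $\psi$ with $\psi(p)=1$. Using
$P=Ap\oplus\ker\psi$, we find $p'\in p+sP$ with $\phi(p')=\bar p$ and
$\psi(p')\in1+sR$.

Put $R'=R_{s(1+sR)}$ and $A'=A\otimes R'\subset R'[G]$. Then $\dim_vR'\le r-2$
and $p'\in\Um_r(A')$. There is $\alpha(T)\in\GL_r(A'[T])$ with $\alpha(0)=I_r$
and $e_1\alpha(1)=p'$. For $r\ge3$ this follows from Theorem \ref{rows} and
\eqref{bound}. For $r=2$, apply Theorem \ref{lift} to the $R'[T]$-algebra
$A'[T]$ and the ideal $(T^2-T)$. It gives a unimodular row with values $e_1$ and
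$p'$ at $0$ and $1$, which we complete to a matrix and normalize at $T=0$.

The row $u(T)=\bar p\,\phi(\alpha(T))^{-1}\alpha(T)$ is unimodular and satisfies
$u(0)=\bar p$, $u(1)=p'$ and $\phi(u(T))=\bar p$. All this holds over $A_{sj}$
for some $j\in1+sR$. For large $k$, the row $u(j^kT)$ is the image of some
$U(T)\in\bar p+j(\ker\phi)_s[T]^r$, which is unimodular over $A_s[T]$. Choose
$t\in R$ with $j^kt\equiv1$ modulo a high power of $s$. By \eqref{test}, $U(t)$
is the image of some $p''\in p'+sP$. Then $p''$ is unimodular, and
$\phi(p'')$ agrees with $\bar p$ modulo $s$ and after inverting $s$. So they
agree modulo the nilradical, and $\phi(p'')\approx\bar p$ by Lemma \ref{sub}(2).
\end{proof}

In view of \eqref{bound}, Theorem \ref{main} is proved.

\section{Optimality of the bound}

Fix $r\ge2$ and put
\[S=\CC[Z_1,\dots,Z_r],\qquad Z_0=-(Z_1+\dots+Z_r),\qquad F=Z_0Z_1\cdots Z_r.\]
All our examples come from the graded subring $\Gamma=\CC+F^2S$ of $S$. We
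detect zero-cycles by differential forms, following the idea of Mumford
\cite{Mu} and of Bloch and Esnault \cite{BE}. Differentials are taken over $\Q$.
Let
\[\omega=F^{-1}dZ_1\wedge\dots\wedge dZ_r
=\pm Z_i^{-1}\bigwedge_{j\ne i}\dlog Z_j\qquad(0\le i\le r).\]
At a point $z\in\CC^r$ with $F(z)\ne0$ it has a value
$\omega(z)\in\Omega^r_{\CC/\Q}$.

Let $W\subset\Af^r_\CC$ be closed and $\nu\in\{0,1\}$. By the Gersten
resolution, the Milnor $K$-cohomology group $H^r_W(\Af^r,\mathcal K_{r+\nu})$ is
the cokernel of the boundary map
\[\bigoplus_{\text{curves }C\subset W}K_{\nu+1}(\CC(C))\longrightarrow
\bigoplus_{z\in W(\CC)}K_\nu(\CC).\]
For $\nu=0$ this is $CH_0(W)$. Cohomology with supports is contravariant for
smooth varieties and homotopy invariant \cite{Ro}.

\begin{lemma}\label{rec}
If $W\cap V(F)=\emptyset$, then $(z,\beta)\mapsto\omega(z)\wedge\dlog\beta$
defines a homomorphism
$\Phi:H^r_W(\Af^r,\mathcal K_{r+\nu})\to\Omega^{r+\nu}_{\CC/\Q}$, compatible
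with enlarging $W$. Here $\dlog$ is the inclusion on $K_0(\CC)=\Z$.
\end{lemma}
\begin{proof}
Let $C\subset W$ be a curve and $\beta\in K_{\nu+1}(\CC(C))$. On the smooth
projective model of $C$, the residues of $\omega\wedge\dlog\beta$ sum to zero,
by the residue theorem for absolute differentials \cite[\S3]{Ru}. At a place
centred at $z\in C$, the form $\omega$ is regular, and the residue is
$\omega(z)\wedge\dlog\partial\beta$ up to a universal sign. At any other place
some $Z_i$ has a pole. There the form is the product of $Z_i^{-1}$, which
vanishes, with a form having at most a logarithmic pole. So its residue is zero.
\end{proof}

\begin{proposition}\label{cone}
We have $\Um_{r+1}(\Gamma)\ne e_1\E_{r+1}(\Gamma)$. Moreover, some projective
$\Gamma$-module of rank $r$ with trivial determinant has no unimodular element.
\end{proposition}
\begin{proof}
Let $X=\Af^{r+1}\setminus\{0\}$, with coordinates $x_0,\dots,x_r$. Let $L_j$ be
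its $j$-th coordinate axis and $L_{ij}$ its $(i,j)$ coordinate plane. The unit
$x_j$ on $L_j$ defines $\xi_j\in H^r_{L_j}(X,\mathcal K_{r+1})$. The boundary of
the symbol $\{x_i,x_j\}$ on $L_{ij}$ shows that $\xi_i=\xi_j$ in cohomology with
supports in $L_{ij}$.

Put $\mathbf1=(1,\dots,1)$. A row $v\in\Um_{r+1}(S)$ with
$v\equiv\mathbf1\pmod F$ is a morphism $\Af^r\to X$. Since $r\ge2$, each
$v^{-1}(L_{ij})$ misses $V(F)$. So $\Phi(v):=\Phi(v^*\xi_j)$ is defined and
independent of $j$, and $\Phi(\mathbf1)=0$. Under the homotopy $ve_{ij}(TFb)$,
$b\in S$, the preimage of $L_j$ is $v^{-1}(L_j)\times\Af^1$. Hence $\Phi(v)$ is
invariant under $\E_{r+1}(FS)$, which contains $\E_{r+1}(S,F^2S)$.

Suppose that $v\equiv\mathbf1\pmod{F^2}$. Then $v\in\Um_{r+1}(\Gamma)$. If
$v\sim e_1$ over $\Gamma$, then $v=\mathbf1\epsilon$ with
$\epsilon\in\E_{r+1}(\Gamma)$. The reduction $\bar\epsilon\in\E_{r+1}(\CC)$
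fixes $\mathbf1$, and $\bar\epsilon^{-1}\epsilon\in\E_{r+1}(\Gamma,F^2S)$. So
$\Phi(v)=0$.

Choose $z_1,\dots,z_r,\tau\in\CC$ algebraically independent over $\Q$, and put
\[v_1=1-F^2/F(z)^2,\qquad v_i=v_1+F^2(z_1Z_i-z_iZ_1)\quad(2\le i\le r).\]
Their common zero scheme is reduced and consists of the points $\zeta z$ with
$\zeta^{2r+2}=1$. Choose $v_0\in1+F^2S$ with value $\tau$ at $z$ and value $1$
at the other points. Then $v=(v_0,\dots,v_r)$ is unimodular and transversal to
$L_0$, so $\Phi(v)=\omega(z)\wedge\dlog\tau\ne0$. This proves the first
assertion.

For the second we use a construction of Boraty\'nski \cite{Bo}. The elements
$F^2$ and $v_1$ are comaximal in $\Gamma$, and $\Gamma_{F^2}=S_F$. Over
$\Gamma_{F^2v_1}$ the row
\[w=\big((Z_1-z_1)^{(r-1)!},Z_2-z_2,\dots,Z_r-z_r\big)\]
is the first row of a matrix in $\SL_r$, by Fact \ref{free}(2). Patch free
modules along this matrix. We get a projective $\Gamma$-module $P$ of rank $r$
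with trivial determinant, and an element $\sigma_0\in P$ equal to $w$ on
$D(F^2)$ and to $e_1$ on $D(v_1)$.

Let $\m=F^2S$, a maximal ideal of $\Gamma$. If $\sigma\in P\setminus\m P$, its
zero scheme $Z(\sigma)$ in $\Af^r$ misses $V(F)$. Let
$c(\sigma)\in CH_0(Z(\sigma))$ be its localized top Chern class
\cite[\S14.1]{Fu}. Suppose that $\sigma,\sigma'$ are linearly independent in
$P/\m P$. Then the locus $W\subset\Af^r$ where they are dependent misses $V(F)$.
The section $(1-T)\sigma+T\sigma'$ vanishes only in $W\times\Af^1$, so
$c(\sigma)=c(\sigma')$ in $CH_0(W)$. Since $r\ge2$, any two nonzero vectors of
$P/\m P$ are each independent of some third vector. Hence $\Phi(c(\sigma))$ does
not depend on $\sigma$. It equals $(r-1)!\,\omega(z)\ne0$ for $\sigma_0$,
whereas it would vanish for a unimodular element.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The unimodular row, the module and the trivialization of its determinant in
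Proposition \ref{cone} are defined over a finitely generated graded subalgebra
$\Gamma'\subset\Gamma$. They are counterexamples over $\Gamma'$, and hence over
any ring having $\Gamma'$ as a retract.

(1) Choose algebraically independent Laurent monomials $Y_1,\dots,Y_{c+1}$ of
the same nonzero degree. For the total degree take $Y_i=X_i$. If $d=0$, then
$r=c+1$, and we take $Z_i=Y_i$ and $A=\Gamma'$. If $d\ge1$, then $r=d+c$, and we
take
\[(Z_1,\dots,Z_r)=(s_1Y_1,\dots,s_dY_1,\ s_1Y_2,\dots,s_1Y_{c+1}),
\qquad A=R\Gamma'.\]
Give each $s_i$ weight $1$ and each $Y_i$ weight $-1$. Then $A$ has only
nonnegative weights, and its part of weight zero is $\Gamma'$. So $\Gamma'$ is a
retract of $A$.

(2) Let $L=\CC(u_2,\dots,u_r)$, $\mathfrak n=sL[[s]]$ and $R=\CC+\mathfrak n$.
This is a local domain of Krull dimension one. Put $Z_1=st$, $Z_i=su_it$ for
$i\ge2$, and $A=R\Gamma'\subset R[t]$. The coefficient of $t^k$ lies in $s^kL$
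for an element of $\Gamma'$, and in $s^{k+1}L[[s]]$ for an element of
$\mathfrak n\Gamma'$. Thus $A=\Gamma'\oplus\mathfrak n\Gamma'$, and $\Gamma'$ is
again a retract of $A$.
\end{proof}

\end{document}
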